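\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbf H^3}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sG}{\mathsf G}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
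\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\scal}{scal}

\title{K\"ahler Geometry of Singular Hyperbolic Monopole\\ Moduli Spaces of Arbitrary Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nash showed that the moduli space of singular hyperbolic $SU(2)$ monopoles of charge $1$ carries a $2$-sphere of conformally equivalent scalar-flat K\"ahler metrics. We construct a $2$-sphere of K\"ahler metrics in every charge, for every real mass and every configuration of Dirac singularities, which in charge $1$ is Nash's. The conformal equivalence is replaced by a polynomial dependence of the inverse metric on the point of the sphere. Each metric is a weighted $L^2$ metric plus a correction of rank one, and is given by a residue formula on the spectral curve. We prove that the metrics are scalar-flat if and only if the charge is $1$.
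\end{abstract}

\section{Overview and statement of results}

\subsection{Background}
The usual $L^2$ metric on the moduli space of hyperbolic monopoles diverges, so it is not evident what should replace the hyperk\"ahler geometry of the Euclidean case. Following Kronheimer's Euclidean work \cite{Kr}, Nash \cite{Nash} allowed Dirac singularities at fixed points of $\Hyp$. He proved \cite[Theorem 2.5.2]{Nash} that in non-Abelian charge $k=1$ the gauged moduli space has a self-dual conformal structure, containing a scalar-flat K\"ahler metric for each point of $\partial\Hyp$. These are metrics of the type introduced by LeBrun \cite{LeB}.

For higher charge, with integral mass and no singularities, Nash obtained a K\"ahler metric from a weighted $L^2$ norm \cite[\S4.2]{Nash}. It lives on a space of monopoles based at a point of $\partial\Hyp$, and he found no natural identification between the spaces for different base points. He expected this metric to agree with the previous one in charge $1$, and raised the possibility that the sphere of metrics is peculiar to that charge.

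Later work has mostly concerned non-singular monopoles. Bielawski and Schwachh\"ofer \cite{BS} identified a pluricomplex structure on a dense open set of the moduli space. Hitchin \cite{Hit} constructed quaternionic K\"ahler metrics on certain spaces of centred monopoles. Franchetti and Harland \cite{FH1} defined a complex bilinear $L^2$ form for half-integral mass, and showed that it is not real in charge $2$ and mass $1/2$ \cite{FH2}. We know of no extension of Nash's theorem beyond charge $1$.

\subsection{Summary of results}
Write $(w,q)\in\C\times(0,\infty)$ for upper half-space coordinates. Each $u=(u_0,u_1)\in\C^2\setminus0$ gives a point $[u]=u_1/u_0$ of $\partial\Hyp$ and a horospherical height function
\[
 q_u=\frac{q}{|u_0w-u_1|^2+|u_0|^2q^2}.
\]
Choose an element of $SL(2,\C)$ taking $u$ to $(0,1)$, so that $[u]=\infty$ and $q_u=q$ in the new coordinates. In these coordinates let the singular points be $p_a=(c_a,q_a)$, with Abelian charges $l_a$, and put $D=\prod(w-c_a)^{l_a}$. We call $u$ \emph{regular} if the $c_a$ are distinct. This excludes finitely many points of $\partial\Hyp$. Let $\cR$ be the space of polynomial matrices
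\begin{equation}\label{R}
 \Gamma(w)=\begin{pmatrix}Q&P_1\\P_2&P_3\end{pmatrix},\qquad \det\Gamma=D^2,\qquad \Gamma(c_a)\ne0,
\end{equation}
with $Q$ monic of degree $k$ and $\deg P_1,\deg P_2<k$. Let $W$ be the sum of the roots of $Q$. Finally, the equation of the spectral curve defines a positive homogeneous polynomial $\psi(u)$ of bidegree $(k,k)$ in $(u,\bar u)$, up to scale.

\begin{theorem}\label{main}
Let $m>0$ and $k\ge1$. Let $p_1,\dots,p_n\in\Hyp$ be distinct, $n\ge0$, and let $l_1,\dots,l_n$ be positive integers. The moduli space $M$ of gauged $SU(2)$ monopoles of mass $m$ and non-Abelian charge $k$, with Abelian charge $l_a$ at $p_a$, is a connected real-analytic manifold of dimension $4k$. For every $u$ it has a natural K\"ahler structure $(J^u,g^u)$, with $J^u$ depending only on $[u]$, and the following hold.
\begin{enumerate}
\item[(i)] The inverse metric $(g^u)^{-1}$ is a homogeneous polynomial of bidegree $(2,2)$ in $(u,\bar u)$. The form $\psi(u)^4\,\mathrm{vol}_{g^u}$ is independent of $u$.
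\item[(ii)] For regular $u$, scattering gives a biholomorphism $(M,J^u)\to\cR$, and
\[
 g^u=g^u_{L^2}+|dW|^2,
\]
where $g^u_{L^2}$ is the $L^2$ metric with weight $q_u^2$, which is also K\"ahler.
\item[(iii)] If $k=1$, the $g^u$ are the conformally equivalent scalar-flat K\"ahler metrics of \cite[Theorem 2.5.2]{Nash}.
\item[(iv)] If $k\ge2$, no $g^u$ has constant scalar curvature. For regular $u$ the same is true of $g^u_{L^2}+Q^*\beta$, for every closed semipositive $(1,1)$-form $\beta$ on the space of monic polynomials.
\end{enumerate}
\end{theorem}

In charge $1$ the inverse metric is $q_u^{-2}$ times a fixed tensor, so (i) is what becomes of the conformal structure. Part (ii) shows that Nash's two constructions differ even in charge $1$. The most optimistic extension of his theorem would keep scalar-flatness in all charges. Part (iv) shows that this is false, both for $g^u$ and for the $L^2$ metric.

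Several of our methods are borrowed. The solution of the Bogomolny equations through Hermitian metrics follows Donaldson \cite{Don} and Jarvis \cite{Jar}. Non-singular hyperbolic monopoles were described by rational maps in \cite{At,JN}, and the matrices \eqref{R} are familiar from the Euclidean theory \cite{BDG}. Obtaining a K\"ahler form by differentiating a family of holomorphic symplectic forms is modelled on \cite{HKLR,AH}. Section \ref{sec:def} uses Nash's lift of the spectral curve and his skew form on its normal bundle, together with the description of complex structures in \cite{BS}.

\section{Definitions and elementary properties}
Put $U=\Hyp\setminus\{p_1,\dots,p_n\}$ and $l=\sum l_a$. Let $\rho$ denote hyperbolic distance, measured from a fixed point when no arguments are given. Set $G=(e^{2\rho(\cdot,\cdot)}-1)^{-1}$ and $V_0=1+\sum G(\cdot,p_a)$. Let $\hat U$ be the circle bundle over $U$ with connection form $\omega$, $d\omega=*dV_0$, completed by a fixed point over each $p_a$. In any upper half-space coordinates, $q^2(V_0g_{\Hyp}+V_0^{-1}\omega^2)$ is a smooth K\"ahler metric on $\hat U$ for which $w$ is holomorphic \cite{LeB}.

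\begin{definition}\label{def}
A \emph{monopole} is an $SU(2)$ solution of $F_A=*\nabla\Phi$ on $U$ such that
\begin{enumerate}
\item[(a)] $\|\Phi\|\to m$ and $|\nabla\Phi|=O(e^{-\rho})$ at infinity, where $\pm i\|\Phi\|$ are the eigenvalues of $\Phi$;
\item[(b)] the invariant connection $A-V_0^{-1}\Phi\,\omega$ extends smoothly to $\hat U$, with weights $\pm l_a$ over $p_a$.
\end{enumerate}
\end{definition}

Condition (b) is Nash's, by \cite[Lemma 2.2.3]{Nash}. Condition (a) follows from his conditions at infinity. We do not ask for smoothness up to the boundary, since the non-singular $1$-monopole has a term $e^{-(4m+2)\rho}$ in the expansion of $\|\Phi\|$.

We write $s\wedge s'$ for the skew form and $j$ for the quaternionic structure, with $s\wedge js=|s|^2$, and put $\phi=i\Phi$. For $x=(w,q)$ let $|x|^2=|w|^2+q^2$ and $\jx=(1+|x|^2)^{1/2}$. We fix
\[
 \mu=2m+1,\qquad \nu=1+\min(2m,\tfrac12).
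\]

A local section is \emph{holomorphic} if $\nabla_{\bar w}$ and $\nabla_q-\phi/q$ annihilate it. Such sections are the invariant holomorphic sections on $\hat U$. All frames will have determinant $1$. If $H$ is the matrix of the metric in a holomorphic frame, put $\Theta_w=H^{-1}\partial_wH$ and $\Theta_q=H^{-1}\partial_qH=2\phi/q$. The remaining Bogomolny equation is the Hermitian Yang--Mills equation on $\hat U$,
\[
 \cN(H):=4\partial_{\bar w}\Theta_w+q^{-1}\partial_q(q\Theta_q)=0 .
\]
Over $p_a$ there are holomorphic coordinates of weights $\pm1$ whose product is $w-c_a$. Hence suitable holomorphic frames just above and just below $p_a$ differ by $\diag((w-c_a)^{l_a},(w-c_a)^{-l_a})$. Conversely, such a transition function determines an equivariant holomorphic extension over the fixed point.

We regard functions of $(w,q)$ as rotation-invariant functions on $\R^4$. Let $\Delta=4\partial_w\partial_{\bar w}+q^{-1}\partial_qq\partial_q$ be the Laplacian and $\sG$ the Newtonian potential. The plane $q=0$ and the circles corresponding to the $p_a$ are polar, so bounded subharmonic functions extend across them.

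For two metrics $H,H'$ on one holomorphic bundle, let $e^{\pm d}$, with $d=d(H,H')\ge0$, be the eigenvalues of $\Xi=H^{-1}H'$. The standard identity \cite[Lemma 3.1]{Sim}
\begin{equation}\label{trace}
 \Delta\tr\Xi=\tr\big(\Xi(\cN(H')-\cN(H))\big)+|\Xi^{-1/2}\partial_H\Xi|^2
\end{equation}
has last term at least $2\cosh d\,|\nabla d|^2$. It therefore gives, weakly,
\begin{equation}\label{dist}
 \Delta d(H,H')\ge-|\cN(H)|-|\cN(H')|.
\end{equation}
We use two further results. On a compact K\"ahler manifold with non-empty boundary, the Dirichlet problem for Hermitian Yang--Mills metrics has a unique solution \cite{Don}. A uniform bound on such a metric gives interior bounds on all its derivatives \cite{Don,BaSi}.

\section{The spectral data}
The scattering equation along a geodesic with arc length $t$ is $\nabla_ts=\phi s$. We construct the spectral data as in \cite{MS,Nash}. We give proofs because our boundary condition is weaker and because we shall need the normalisations.

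\begin{lemma}\label{asym}
The positive eigenbundle of $\phi$ extends to a continuous Hermitian line bundle $\cL$ on $\partial\Hyp$. A vector of $\cL$ at the initial point of a geodesic is $\lim_{t\to-\infty}e^{-mt}s$ for a unique solution $s$, which depends continuously on the data. As the geodesic leaves every compact set, $e^{-mt}s$ becomes uniformly close to that vector along the whole geodesic. Away from the $p_a$ the propagator is $O(e^{m|t-t'|})$.
\end{lemma}
\begin{proof}
Split the bundle near infinity into eigenbundles of $\phi$. The off-diagonal part of the connection, the curvature of the diagonal part and $\|\Phi\|-m$ are all $O(e^{-\rho})$. Take unit eigenvectors that are radially parallel for the diagonal connection; these define the extension. In this gauge the connection form is $O(\rho e^{-\rho})$, so the scattering equation is
\[
 ds/dt=\big(\diag(m,-m)+O(\rho e^{-\rho})\big)s .
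\]
The error is uniformly integrable along geodesics, and its integral tends to zero as the geodesic recedes. All the statements follow by iterating the Volterra equation for $e^{-mt}s$.
\end{proof}

Give the geodesic from $\eta$ to $\bar\zeta$ the holomorphic coordinates $(\zeta,\eta)$. It passes through $x=(w,q)$ when
\[
 \psi_x:=(\zeta-\bar w)(\eta-w)+q^2=0.
\]
Put $Z_a=\{\psi_{p_a}=0\}$, $Z=\bigcup Z_a$ and $\psi_0=\prod\psi_{p_a}^{l_a}$. Let $\ep=1/\zeta$, so that the vertical geodesics have $\ep=0$, and let $\kappa=\ep q/(1-\ep\bar w)$. In a holomorphic frame, define
\begin{equation}\label{lax}
 \cD_1=\partial_q+2\kappa(\partial_w+\Theta_w),\qquad \cD_2=\partial_{\bar w}-\tfrac12\kappa(\partial_q+\Theta_q).
\end{equation}
The scattering operator along the geodesic through $x$ with parameter $\ep$ is
\begin{equation}\label{scat}
 q(1+|\kappa|^2)^{-1}(\cD_1+2\bar\kappa\cD_2),
\end{equation}
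and $|\kappa|=e^t$ if $t$ is measured from the highest point. For fixed $\ep$, the operators \eqref{lax} span those that define holomorphic sections for the boundary point $\bar\zeta$. The holomorphic sections of the Hitchin--Ward bundle are the functions of $(x,\ep)$ annihilated by $\cD_1,\cD_2,\partial_{\bar\ep}$. Applying $j$ and reversing the geodesic preserves holomorphic sections \cite[\S2.3]{Nash}.

\begin{proposition}
The bundle $\cL$ has a natural holomorphic structure. Let $\sigma$ be a holomorphic section over $\C$, and let $\hat e$ be the solution with $q^{-m}\hat e\to\sigma(\eta)$ at the initial point. Then $e=(1-\ep\bar\eta)^{-m}\hat e$ is holomorphic in $(\ep,\eta)$.
\end{proposition}
\begin{proof}
First take $\ep=0$. Let $e_\delta$ be the solution that at height $\delta$ is $\delta^m$ times the unit eigenvector used in Lemma \ref{asym}. As $\delta\to0$ it converges locally uniformly to a decaying solution. The function $e_\delta\wedge\nabla_{\bar w}e_\delta$ is independent of $q$, and evaluation at height $\delta$ shows that it is $O(\delta^{2m})$. So the decaying solutions form a holomorphic line bundle. We transfer its holomorphic structure to $\cL|_\C$ by $s\mapsto\lim q^{-m}s$.

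Let $e_0$ be the holomorphic section that corresponds to $\sigma$. Then $(\phi-m)e_0=o(q^m)$, and interior estimates on hyperbolic unit balls give $\nabla_we_0=O(q^{m-1})$. For $e_1=(1-\ep\bar w)^{-m}e_0$ it follows that
\[
 \cD_2e_1=\frac{\kappa}{q}(m-\phi)e_1=o(q^m),\qquad \kappa\cD_1e_1=O(q^{m+1}).
\]
Now let $e_\delta$ be the solution that equals $e_1$ where the geodesic first reaches height $\delta$. On that transversal the $\db$-operator has components $\partial_{\bar\ep}$ and $\cD_2+\frac12\kappa\cD_1$. By the bound on the propagator, $e_\delta\to e$ and $\db e_\delta\to0$ locally uniformly. Hence $e$ is holomorphic.

The height function for $y=\bar\zeta$ is asymptotic to $q/|\eta-y|^2$. In that normalisation the limit of $e$ is a constant times $(\eta-y)^m\sigma(\eta)$. So $\infty$ and $y$ define the same holomorphic structure.
\end{proof}

The total charge is $N=-\deg\cL$, and the non-Abelian charge is $k=N+l$.

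\begin{definition}
A \emph{gauging} is a holomorphic isomorphism $\cL\cong\cO(-N)$, taken up to a positive constant. We let $M$ be the set of isomorphism classes of gauged monopoles of charge $k$.
\end{definition}

No base point enters this definition. In given coordinates, a gauging amounts to a nowhere-zero holomorphic section $\sigma$ over $\C$ for which $\sigma_\infty=\lim w^{-N}\sigma$ is a unit vector. Use this section to define $\hat e$ and $e$. Let $\hat f$ be $j$ applied to the solution $\hat e$ of the reversed geodesic, and put
\[
 f=\ep^N|\ep|^{2m}(1-\bar\ep\eta)^{-m}\hat f,\qquad \Psi=e\wedge f .
\]
Then $f$ is holomorphic for $\ep\ne0$. By Lemma \ref{asym} it extends continuously, hence holomorphically, to $\ep=0$, where $q^mf\to j\sigma_\infty$ as $q\to\infty$.

\begin{proposition}
The function $\psi=\zeta^N\psi_0\Psi$ is a polynomial of bidegree $(k,k)$ with leading term $\zeta^k\eta^k$, and
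\begin{equation}\label{bdry}
 \psi(\bar w,w)=\psi_0(\bar w,w)\,|\sigma(w)|^2>0.
\end{equation}
\end{proposition}
\begin{proof}
We have $\zeta^N\Psi=|\zeta-\bar\eta|^{-2m}\hat e\wedge\hat f$. This expression is single-valued. As a section of $\bar\cL^{-1}\boxtimes\cL^{-1}$ it does not depend on the coordinates. By the form of the transition functions at $p_a$, it has a pole of order at most $l_a$ along $Z_a$. By Lemma \ref{asym} it tends to $|\sigma(w)|^2$ at $(\bar w,w)$, so it extends holomorphically across the totally real surface $\zeta=\bar\eta$. Thus $\psi$ is a section of $\cO(k,k)$, and $|\sigma_\infty|=1$ gives the leading term.
\end{proof}

For $n=0$, formula \eqref{bdry} is in \cite{MNS}. The function $\psi(u)$ of Theorem \ref{main} is the homogenisation of $\psi(\bar w,w)$. The \emph{spectral curve} is $S=\{\psi=0\}$. On $S\setminus Z$ we have $e=rf$, and we put
\[
 \xi=\zeta^{-2m-N}r=\Big(\frac{\bar\zeta-\eta}{\zeta-\bar\eta}\Big)^m\hat e/\hat f .
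\]
This multivalued function represents a section over $S$ of a fixed line bundle on twistor space. Reversal of geodesics takes it to $1/\bar\xi$, up to a constant of modulus one. Where $S$ crosses $Z$ transversally, at a point of just one $Z_a$, both $\psi_{p_a}^{l_a}\xi$ and $\psi_{p_a}^{l_a}\xi^{-1}$ are holomorphic. So the order of $\xi$ there lies in $[-l_a,l_a]$, and it is locally constant in families. The pair $(S,\xi)$ is the gauged spectral data of \cite[Remark 2.4.7]{Nash}.

\section{The moduli space}\label{sec:mod}
Assume that $u=(0,1)$ is regular, and take $\ep=0$. Complete $e$ to a holomorphic frame $(e,e')$ for small $q$, and $f$ to a holomorphic frame $(f',f)$ for large $q$, both over all of $\C$. Continuing along vertical lines, we have
\begin{equation}\label{frames}
 De=Qf'+P_1f,\qquad De'=P_2f'+P_3f.
\end{equation}
Here $Q$ is the coefficient of $\zeta^k$ in $\psi$. We may add entire multiples of $e$ to $e'$ and of $f$ to $f'$, and there is a unique way to do so that makes $P_1,P_2$ polynomials of degree less than $k$. Condition (b) says that the matrix is non-zero at each $c_a$. We thus have a map $M\to\cR$.

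Let $\cR^\circ\subset\cR$ be the set where $Q$ has simple roots $w_i$, all distinct from the $c_a$. It has local coordinates $w_i$ and $r_i=P_1(w_i)/D(w_i)\in\C^*$, and $r_i$ is the value of $r$ at $(\infty,w_i)\in S$.

\begin{lemma}
$\cR$ is a connected complex manifold of dimension $2k$, and $\cR^\circ$ is dense in it.
\end{lemma}
\begin{proof}
The defining equation is $P_1P_2+D^2\equiv0\bmod Q$. Its linearisation is $P_2\,\delta P_1+P_1\,\delta P_2-P_3\,\delta Q \bmod Q$, which is onto because the entries of $\Gamma$ have no common zero. Consider a root of $Q$ of multiplicity $d$. The $(d-1)$-jets of $(P_1,P_2)$ there, with given product and with $P_1$ of order $i\le d$, depend on at most $(d-i)+i$ parameters. So the fibres of $\Gamma\mapsto Q$ have dimension at most $k$. Hence $\cR^\circ$, which is connected, is dense.
\end{proof}

Any $\Gamma\in\cR$ defines, through \eqref{frames}, an equivariant holomorphic bundle on $\hat U$. Away from the zeros of $QD$ this has the frame $(f_0,f)$, where
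\begin{equation}\label{gauss}
 f_0=\frac DQe=f'+\frac{P_1}Qf,\qquad f=\frac QD\Big(e'-\frac{P_2}Qe\Big).
\end{equation}
We define a model metric $H_0$ on it. Suppose that the zeros of $QD$ lie in $|w|<R_0$.
\begin{itemize}
\item Let $\chi(w)$ vanish for $|w|\le R_0$ and equal $1$ for $|w|\ge2R_0$. Let $\Lambda(w)>0$ be smooth and equal to $|Q/D|^2$ for $|w|\ge2R_0$. For small $q$, let $H_0$ be $\diag(\Lambda q^{2m},\Lambda^{-1}q^{-2m})$ in the frame $e$, $e''=e'-\chi(P_2/Q)e$.
\item Let $\chi_1$ be a function of $|w|/q$ that vanishes for $|w|\le q$ and equals $1$ for $|w|\ge2q$. For large $|x|$, let $H_0$ be $H_\flat=\diag(q^{2m},q^{-2m})$ in the frame $f''=f'+\chi_1(P_1/Q)f$, $f$.
\end{itemize}
These prescriptions agree on the overlap. Extend them to a smooth invariant metric over the remaining compact part of $\hat U$. In the first region $\cN(H_0)$ is bounded, and vanishes for large $|w|$. In the second, the cut-off term has size $|x|^{-1-2m}$. Hence
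\begin{equation}\label{err}
 |\cN(H_0)|\le CV_0\jx^{-3-2m},\qquad \sG|\cN(H_0)|\le C\jx^{-\nu}.
\end{equation}
Call a metric $H$ \emph{admissible} if $d(H,H_0)$ is bounded and tends to $0$ as $|x|\to\infty$.

\begin{lemma}\label{lip}
Let $x_0$ be a point of the closed half-space, of height at most $CR$. Suppose that $\cN(H)=0$ and $d(H,H_\flat)\le\delta\le C$ in a holomorphic frame on $\{|x-x_0|<2R,\ q>0\}$. Then for $|x-x_0|<R$,
\[
 |\Theta_w|\le C'\delta/R,\qquad |\nabla\Phi|\le C'\delta q/R,
\]
where the second norm is hyperbolic and $C'$ depends only on $C$ and $m$.
\end{lemma}
\begin{proof}
By scaling we may take $R=1$. The function $\tr(H_\flat^{-1}H)-2$ is subharmonic and $O(\delta^2)$. By \eqref{trace} its Laplacian dominates a multiple of $|\Theta_w|^2$. So the $L^2(\R^4)$ norm of $\Theta_w$ on a smaller region is $O(\delta)$.

The equation is invariant under translations of $w$. Thus $d(H(w+c,q),H(w,q))$ is bounded and subharmonic, and its $L^2$ norm is $O(\delta|c|)$. The mean value inequality now gives $|\Theta_w|\le C'\delta$ up to $q=0$.

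Differentiating $\cN(H)=0$ in $w$ shows that $\Theta_w$ is annihilated by the covariant Laplacian. Interior estimates give $|\partial_{\bar w}\Theta_w|+|\partial_q\Theta_w|\le C'\delta/q$. By the Bogomolny equations, $q^2\partial_{\bar w}\Theta_w$ and $q^2\partial_q\Theta_w$ are constant multiples of the vertical and horizontal components of $\nabla\Phi$.
\end{proof}

\begin{theorem}\label{KH}
The map $M\to\cR$ is a bijection.
\end{theorem}
\begin{proof}
The metric of a monopole is admissible, by Lemma \ref{asym}. Indeed, as $|w|\to\infty$ the frame $(q^{-m}f_0,q^mf)$ becomes orthonormal uniformly in $q$. For bounded $w$, the frame $(q^{-m}f',q^mf)$ becomes orthonormal as $q\to\infty$, and $(q^{-m}e,q^me')$ stays bounded as $q\to0$. The distance between two admissible solutions is bounded, subharmonic and tends to zero at infinity, so it vanishes. This proves injectivity.

Given $\Gamma$, solve the Dirichlet problem with boundary value $H_0$ on the preimages in $\hat U$ of large hyperbolic balls. By uniqueness the solutions are invariant and have determinant $1$. By \eqref{dist} and \eqref{err}, a subsequence converges to a solution $H$ with $d(H,H_0)\le C\jx^{-\nu}$.

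For bounded $|x|$, Lemma \ref{lip} in the frame $(e,e')$ gives $|\nabla\Phi|=O(q)$ near the boundary. Where $|x|$ is comparable to a large number $R$, apply it in the frames $(f_0,f)$ and $(f',f)$ with $\delta=CR^{-\nu}$. This gives
\[
 |\nabla\Phi|\le Cq\jx^{-1-\nu}\le Ce^{-\rho}.
\]
So $\|\Phi\|$ has a continuous limit on $\partial\Hyp$. The limit is $m$, because $|e|\asymp q^m$ and $|e'|\asymp q^{-m}$ as $q\to0$.

Finally, $\sigma=\lim q^{-m}e$ is a nowhere-zero holomorphic section of $\cL$ over $\C$ with $|\sigma|\sim|w|^{k-l}$, so it is a gauging. The solution $f$ which it determines is a unimodular multiple of the given one. The multiple is $1$ because both choices make $De\wedge f$ monic. Hence the scattering matrix is $\Gamma$.
\end{proof}

We next show that the monopole depends analytically on $\Gamma$. Fix $\Gamma_0$, with first entry $Q_0$ and solution $H$. Identify the smooth bundles for nearby $\Gamma$ by matching the frames $(f'',f)$ for large $|x|$, and the frames $((Q_0/Q)^\chi e,(Q/Q_0)^\chi e'')$ for small $q$. Extend over the remaining compact set, holomorphically in $\Gamma$. This is possible because some entry of $\Gamma$ is a unit at $c_a$, so that the diagonalising frames there can be chosen holomorphically in $\Gamma$.

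The holomorphic structures become $\db+\alpha$, with $\alpha$ holomorphic in $\Gamma$. For small $q$, $\alpha$ is an upper triangular matrix function of $w$, of compact support, times $d\bar w$. For large $|x|$ it is supported in $q\le|w|\le2q$. Using Lemma \ref{lip} we get, on $\hat U$,
\begin{equation}\label{alpha}
 |\alpha|\le C\jx^{-2-2m},\qquad|\db^*\alpha|\le C\jx^{-3-2m}.
\end{equation}

Let $\Delta_A$ be the linearisation of $\cN$ at $H$. It is $V_0$ times the covariant Laplacian of $\hat U$. For invariant trace-free endomorphisms define Banach spaces $\cK$ and $\cB$ by the norms
\begin{align*}
 \|F\|_{\cK}&=\sup_x\jx^\nu\big(\sG|F|(x)+\|q^2F/V_0\|_{C^{0,1/2}(B_x)}\big),\\
 \|s\|_{\cB}&=\|\Delta_As\|_{\cK}+\sup_x\jx^\nu\|s\|_{C^{2,1/2}(B_x)}.
\end{align*}
Here $B_x$ is a unit ball over $x$ for the metric $V_0g_{\Hyp}+V_0^{-1}\omega^2$, which has bounded geometry.

\begin{proposition}\label{analytic}
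For $\Gamma$ near $\Gamma_0$ the solution is $He^s$, with $s\in\cB$ real-analytic in $\Gamma$. Elements of $\cB$ have finite Dirichlet integral, bounded by $C\|s\|_{\cB}^2$. All regular $u$ give $M$ the same real-analytic structure.
\end{proposition}
\begin{proof}
We have
\[
 \Delta|s|\ge-|\Delta_As|,\qquad \Delta|s|^2\ge2|\nabla s|^2-2|s||\Delta_As|,
\]
where $|\nabla s|$ is the Euclidean norm and includes the term $[\Phi,s]/q$. By the first inequality, the solutions of $\Delta_As=F$ with zero boundary values on an exhaustion satisfy $|s|\le\sG|F|$. With Schauder estimates and the maximum principle, this shows that $\Delta_A:\cB\to\cK$ is an isomorphism.

The second inequality and the maximum principle give
\[
 \sG|\nabla s|^2\le\sG(|s||\Delta_As|).
\]
Hence products of two first derivatives define bounded bilinear maps $\cB\times\cB\to\cK$. Also $\int_{|x|<R}|F|\le CR^{2-\nu}\|F\|_{\cK}$. As $\nu>1$, it follows that $\int|\nabla s|^2\le\int|s||\Delta_As|\le C\|s\|_{\cB}^2$.

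Conjugate the equation for $(\db+\alpha,He^s)$ by $e^{s/2}$ to make it self-adjoint. Its terms are linear in $\Delta_As$, $\db^*\alpha$ or $(\db^*\alpha)^*$, or quadratic in $\nabla s,\alpha,\alpha^*$. The coefficients are entire functions of $s$. By \eqref{alpha} the equation is an analytic map into $\cK$, so the implicit function theorem applies. The resulting metric is admissible, and is therefore the solution of Theorem \ref{KH}.

Now consider a geodesic with finite initial point. In the frame $(e,e')$ of \eqref{frames}, the operator \eqref{scat} is $d/dt$ plus $e^t$ times a bounded endomorphism that is analytic in $\Gamma$. The Volterra equation then shows that $\hat e$ is analytic in $\Gamma$. If both ends are finite, the same holds for $\hat f$. So the coefficients of $\psi$ are analytic.

Let $[u']\ne\infty$ be regular. In its coordinates, take a large disc at one low and one high level. The holomorphic bundles over these discs have frames depending analytically on $\Gamma$. In these frames, the sections $e,f$ for $u'$, and the scattering map multiplied by the polynomial $D$ for $u'$, are analytic in $\Gamma$ on the boundary circle. By Cauchy's formula they are analytic inside. These data determine the matrix \eqref{R} for $u'$. So each transition map is analytic.
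\end{proof}

We define $J^u$ by Theorem \ref{KH}. A different choice of coordinates with $[u]=\infty$ changes $\Gamma$ holomorphically.

\begin{remark}\label{irreg}
Suppose that $u$ is not regular but $Q(c_a)\ne0$. Let $l'$ and $l''$ be the total charges below and above a given point of the line $w=c_a$. Near that point, $(w-c_a)^{l'}e$ and $(w-c_a)^{l''}f$ are holomorphic and their determinant is a unit. They therefore form a frame, and $\Gamma$ still determines the holomorphic bundle on $\hat U$. So the arguments of this section and the next two apply to every $u$, if we replace $\cR$ by $\cR^\circ$ and $M$ by the corresponding dense open set $M_u^\circ$.
\end{remark}

\section{The K\"ahler metrics}\label{sec:met}
Let $X$ be a $(1,0)$ tangent vector to $\cR$. In a local holomorphic frame that depends holomorphically on $\Gamma$, put $\Theta_X=H^{-1}X(H)$. A change of such frame alters $\Theta_X$ by a holomorphic endomorphism. So
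\[
 b=-\db\Theta_X=X\alpha-\db(Xs)
\]
is globally defined, with components $b_{\bar w}$ and $b_q$. By Proposition \ref{analytic} it is square integrable, and $q|b|\le C\jx^{-\nu}$ away from the $p_a$. Let $b'$ be the form attached in the same way to a second vector $Y$. Then
\begin{equation}\label{Ybar}
 \bar Y\Theta_w=-b'^*_{\bar w},\qquad \bar Y\Theta_q=-b'^*_q,\qquad 4\partial_{\bar w}b'^*_{\bar w}+q^{-1}\partial_q(qb'^*_q)=0 .
\end{equation}
The last equation is the derivative of $\cN(H)=0$, and is the Coulomb gauge condition on $\hat U$. Define
\[
 h_{L^2}(X,Y)=\frac1{2\pi}\int\tr\big(4b_{\bar w}b'^*_{\bar w}+b_qb'^*_q\big)\,q\,dq\,d^2w,\qquad
 h=h_{L^2}+dW\otimes\overline{dW}.
\]
These Hermitian forms are real-analytic, by Proposition \ref{analytic}. We let $g^u_{L^2}$ and $g^u$ be the associated real forms. On a deformation $(A',\Phi')$ in this gauge, $g^u_{L^2}$ is $\frac1{2\pi}\int_{\Hyp}q^2(|A'|^2+|\Phi'|^2)$. Up to a constant this is the metric of \cite[\S4.2]{Nash}, when that is defined.

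\begin{lemma}
The form $h_{L^2}$ is positive definite.
\end{lemma}
\begin{proof}
If $b=0$, then $\Theta_X$ is holomorphic in every frame. For large $|w|$, in the frame $(f_0,f)$, it is bounded as $q\to0$ and tends to zero as $q\to\infty$. As $|f_0|\asymp q^m$ and $|f|\asymp q^{-m}$, it vanishes there. In the frames $(e,e')$ and $(f',f)$ its entries are entire functions. By \eqref{gauss}, first $XQ/Q$ and then $XP_1/Q$ and $XP_2/Q$ are entire. They vanish at infinity, so $X=0$.
\end{proof}

Over $\cR^\circ$ the spectral curve has $k$ branches $\eta=w_i(\ep)$ near $\ep=0$, and on them $r=r_i(\ep)$. A dot will denote $\partial/\partial\ep$ at $\ep=0$. The next theorem is the link between the fields and the spectral data.

\begin{theorem}\label{residue}
On $\cR^\circ$,
\begin{equation}\label{hformula}
 h(X,Y)=\sum_{i=1}^k\Big(Xw_i\;\bar Y\big(\dot r_i/r_i\big)-\frac{Xr_i}{r_i}\;\bar Y\dot w_i\Big).
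\end{equation}
Consequently $g^u$ and $g^u_{L^2}$ are K\"ahler on all of $\cR$.
\end{theorem}
\begin{proof}
Let a tilde denote $\partial_\ep\bar Y$ at $\ep=0$, taken at fixed $x$ in a holomorphic frame. At $\ep=0$ the quantities $e,f,\Psi,w_i,r_i$ are holomorphic in $\Gamma$, so the tilde acts on them as a derivation. Applying it to $\cD_1,\cD_2$ and using \eqref{Ybar}, we obtain
\[
 \tilde b_q=-2qb'^*_{\bar w},\qquad \tilde b_{\bar w}=\tfrac12qb'^*_q,\qquad \partial_{\bar w}\tilde b_q=\partial_q\tilde b_{\bar w},
\]
\[
 \partial_q\tilde e=-\tilde b_qe,\qquad\partial_q\tilde f=-\tilde b_qf.
\]

\emph{Step 1.} We claim that for $w$ near $w_i$,
\begin{equation}\label{ends}
 |\tilde e|\le Cq^{1+m}\quad(q\le1),\qquad|\tilde f|\le Cq^{-m}\quad(q\ge1).
\end{equation}
It suffices to bound $\bar Ye$ and $\bar Yf$ by $|\ep|$ times these quantities, for small $\ep$.

On the rising half of the geodesic, the $\bar Y$-derivative of \eqref{scat} is $O(|\kappa|\jx^{-\nu})$, which is $O(|\ep|q\jx^{-\nu})$. The initial value of $e$ in the frame of \eqref{frames} does not depend on $\Gamma$. Variation of constants therefore gives the bound for $\bar Ye$. Since $\nu>1$, it also gives the bound for $\bar Yf$, provided that $|\bar Yf|\le C|\ep||f|$ at the highest point.

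At that point $f$ is a fixed multiple of $j\hat e$, where $\hat e$ belongs to the reversed geodesic, and $\bar Y(j\hat e)=j(Y\hat e+\Theta_Y\hat e)$. On the rising half of the reversed geodesic we have $|w|\ge1/(3|\ep|)$, and we use the frame \eqref{gauss}. There $\Theta_Y=O(|\ep|^\nu)$, and the $Y$-derivative of \eqref{scat} is $O(e^t|\ep|^\nu)$. The initial value of $\hat e$ is $(Q/D)(\bar\zeta)f_0$, and $Y\log Q(\bar\zeta)=O(|\ep|)$. This gives the required bound.

\emph{Step 2.} Let $\Theta$ be $\Theta_X$ in the frame $(f_0,f)$. It is smooth on $\hat U$ away from the lines $w=w_i$. (Over $p_a$ this frame differs from a regular one by a factor independent of $\Gamma$.) We have
\[
 h_{L^2}(X,Y)=\frac1\pi\int\big(\partial_{\bar w}\tr(\Theta\tilde b_q)-\partial_q\tr(\Theta\tilde b_{\bar w})\big)\,dq\,d^2w .
\]
Apply Stokes' theorem on $\hat U$ outside the cylinders $|w-w_i|\le\delta$. The boundary term at $|x|=R$ is $O(R^{2-2\nu}+R^{1-2m-\nu})$, which tends to zero. The term at small $q$ tends to zero along a sequence, because $\Theta$ is bounded and $\int q|b'|^2\,dq\,d^2w<\infty$. Hence
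\[
 h_{L^2}(X,Y)=-\sum_i\lim_{\delta\to0}\frac1{2\pi i}\oint_{|w-w_i|=\delta}\Big(\int_0^\infty\tr(\Theta\tilde b_q)\,dq\Big)dw .
\]

\emph{Step 3.} Fix $i$ and write $r=r_i(\ep)$. Near the line $w=w_i$ we may choose the complementary frame vectors afresh, by
\begin{equation}\label{local}
 e-rf=\Psi f',\qquad e'=-f'/r.
\end{equation}
Then $f_0=e/\Psi=f'+(r/\Psi)f$ and $f=\Psi e'+e/r$. Compare $(f_0,f)$ with $(e,e')$ for $q\le1$, and with $(f',f)$ for $q\ge1$. We find that $\Theta$ is a bounded term plus $\Sigma_-$ or $\Sigma_+$ respectively, where
\begin{align*}
 \Sigma_-f_0&=-\frac{X\Psi}\Psi f_0,&\Sigma_-f&=\frac{X\Psi}\Psi f+\Psi X\Big(\frac1{r\Psi}\Big)e,\\
 \Sigma_+f_0&=X\Big(\frac r\Psi\Big)f,&\Sigma_+f&=0 .
\end{align*}
The bounded terms contribute nothing as $\delta\to0$. The functions $\tr(\Sigma_\pm\tilde b_q)$ are $q$-derivatives, by the equations for $\tilde e$ and $\tilde f$. By \eqref{ends} their integrals add up to the value at $q=1$ of
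\[
 I=\frac{2X\Psi}{\Psi^2}\,\tilde e\wedge f-X\Big(\frac1{r\Psi}\Big)e\wedge\tilde e-X\Big(\frac r\Psi\Big)f\wedge\tilde f .
\]
Now $\tilde\Psi=\tilde e\wedge f+e\wedge\tilde f$. From \eqref{local} we also have $f'\wedge(\tilde e-r\tilde f)=\tilde r+O(\Psi)$. Therefore
\begin{align*}
 2\tilde e\wedge f+r^{-1}e\wedge\tilde e+rf\wedge\tilde f&=\tilde\Psi+\Psi\tilde r/r+O(\Psi^2),\\
 r^{-1}e\wedge\tilde e-rf\wedge\tilde f&=-\tilde\Psi+O(\Psi),
\end{align*}
and so
\[
 I=\frac{X\Psi\,\tilde\Psi}{\Psi^2}+\frac{\tilde r\,X\Psi-\tilde\Psi\,Xr}{r\Psi}+O(1).
\]
The second term has residue $(\tilde w_i\,Xr_i-\tilde r_i\,Xw_i)/r_i$.

The first term is the same rational function for every $i$, and has poles only at the $w_i$. By reality, the coefficient of $\eta^k$ in $\ep^k\psi$ is $1-\ep\bar W+O(\ep^2)$. So as $w\to\infty$,
\[
 \tilde\Psi/\Psi\to-\overline{dW(Y)},\qquad X\Psi/\Psi=-dW(X)/w+O(w^{-2}).
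\]
The residues of the first term therefore add up to $dW(X)\overline{dW(Y)}$. This proves \eqref{hformula}.

By \eqref{hformula}, the real $(1,1)$-form of $h$ is a constant multiple of $\db\sum(\dot r_i\,dw_i-\dot w_i\,dr_i)/r_i$. It is therefore closed on $\cR^\circ$, and by continuity on $\cR$. Since $W$ is holomorphic, the form of $h_{L^2}$ is closed too.
\end{proof}

This completes the proof of part (ii) of Theorem \ref{main}.

\section{Degenerating the spectral curve}\label{sec:deg}
We study the limit $r_i\to0$, with $(w_1,\dots,w_k)$ in a small ball about a generic point. Put $\delta_i=|r_i|^{1/\mu}$.

Let $x=(w,\sqrt z)$ and $x'=(w',\sqrt{z'})$ be two points, and let $d=|w-w'|$. Let $\lambda(x,x')$ be the Euclidean distance from $w$ to the end of the ray from $x$ through $x'$. The opposite ray ends at distance $z/\lambda$, and $(\lambda-d)(d+z/\lambda)=z'$. It follows that
\begin{equation}\label{lambda}
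 z\,\partial_z\log\lambda=-G(x,x'),\qquad
 \log\lambda=\log\frac{d^2+z'}d-\frac{zz'}{(d^2+z')^2}+O(z^2).
\end{equation}
Also $\lambda\to d$ as $z\to\infty$. Since $G$ is harmonic on $\Hyp$, the function $\log\lambda$ is $\Delta$-harmonic in $x$ for $d\ne0$.

\begin{lemma}\label{barrier}
As $r\to0$, we have $\psi\to Q(\eta)\bar Q(\zeta)$ and $\psi(\bar w,w)\asymp\prod(|w-w_i|^2+\delta_i^2)$.
\end{lemma}
\begin{proof}
Put $\Lambda=q^{2m}\prod_a\big(|w-c_a|/\lambda(x,p_a)\big)^{l_a}$. In the frame $(f_0,f)$, the metric $\diag(\Lambda,\Lambda^{-1})$ is the Abelian solution with $\|\Phi\|=m+\sum l_aG(\cdot,p_a)$. For this metric the right side of \eqref{bdry} is $|Q|^2$. It is singular along the lines $w=w_i$, and we repair it there.

Let $\varrho_i$ be the residue of $P_1/Q$ at $w_i$, so that $|\varrho_i|\asymp\delta_i^{2m+1}$. Choose a fixed cut-off function $\chi_i$ that equals $1$ near the line $w=w_i$ and is homogeneous of degree zero near both ends of the line. Its support should avoid the $p_a$ and the segments below them. At distance more than $C\delta_i$ from $(w_i,0)$, replace $f_0$ by $f_0-\sum\chi_i\varrho_i(w-w_i)^{-1}f$.

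Within that distance, use the model metric $H_0$ for $n=0$, $Q=w$, $|P_1|\asymp1$, dilated by $\delta_i$ about $(w_i,0)$. Interpolate at that scale. We obtain an admissible metric $H_1$ with
\[
 |\cN(H_1)|\le C\sum_i\delta_i^{-2}\big\langle(x-(w_i,0))/\delta_i\big\rangle^{-3-2m}.
\]
By \eqref{dist}, $d(H,H_1)\le C\sum\langle(x-(w_i,0))/\delta_i\rangle^{-\nu}$. Both statements now follow from \eqref{bdry}.
\end{proof}

We may write
\[
 \psi=Q(\eta)\bar Q(\zeta)\Big(1+\sum_{i,j}\frac{t_{ij}}{(\eta-w_i)(\zeta-\bar w_j)}\Big),
\]
where $t$ is a Hermitian matrix tending to zero. Note that $\dot w_i=-\sum_jt_{ij}$. The curve $S$ is close to the union of the $2k$ lines $\eta=w_i$ and $\zeta=\bar w_j$, which meet in $k^2$ nodes.

Let $\tau_{ij}$ be the critical value of $\psi$ near the node $(\bar w_j,w_i)$. The map $t\mapsto\tau$ is a local analytic isomorphism. In Morse coordinates, the neck of $S$ there is $y_1y_2=\tau_{ij}$. The number $\tau_{ii}$ is a local minimum of $\psi(\bar w,w)$, so $\tau_{ii}\asymp\delta_i^2$. Put
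\[
 v_{ii}=\delta_i^2,\qquad v_{ij}=r_i\bar r_j\quad(i\ne j).
\]

\begin{proposition}\label{plumb}
For small $r$, the quantities $t_{ij}$ and $\dot r_i/r_i$ are convergent power series in the $v_{ij}$, with coefficients real-analytic in $w$. Each $\tau_{ij}$ is $v_{ij}$ times a unit.

Set $v_{ij}=0$ for $i\ne j$ in these series. Then $\psi=\prod\psi_{x_i}$ for points $x_i=(w_i,\sqrt{z_i})$, we have $\dot w_i=-z_i$, and
\begin{equation}\label{toric}
 v_{ii}^{\,\mu}=z_i^{\,\mu}\prod_{j\ne i}\lambda(x_i,x_j)^2\prod_a\lambda(x_i,p_a)^{-2l_a}.
\end{equation}
At $v=0$, $\dot r_i/r_i$ is $2m\bar w_i+\bar W$ plus a holomorphic function of $w_i$.
\end{proposition}
\begin{proof}
The differential $d\log\xi$ has simple poles. Its residue is $2m+N$ at $\zeta=\infty$, and $-(2m+N)$ at $\eta=\infty$. Where the part of $S$ near $\eta=w_i$ meets $Z_a$, the residue is an integer $o_{ia}\in[-l_a,l_a]$. The residues on the parts near $\zeta=\bar w_j$ are determined by reality.

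Let $-2\pi i\,n_{ij}$ be the period around $\zeta=\bar w_j$, on the part near $\eta=w_i$. For $i\ne j$, the function $\xi$ is single-valued and non-zero near the neck. So $n_{ij}\in\Z$, and $n_{ij}=0$ if $\tau_{ij}=0$. The residue theorem gives
\begin{equation}\label{rows}
 \sum_jn_{ij}=2m+N+\sum_ao_{ia}\le2m+k .
\end{equation}

We use the standard description of differentials on degenerating curves (compare \cite[Chapter III]{Fay}). Sections of the dualising sheaf with the above poles form a holomorphic vector bundle over the family. On the central fibre every component is rational, so a section is determined by its residues at the poles and nodes. Hence $d\log\xi$ is linear in the residues and the $n_{ij}$, and holomorphic in the parameters of the curve.

Integrate it through the neck, from $(\infty,w_i)$ to $(\bar w_j,\infty)$. At these points $|\xi|$ is asymptotic to $|r_i||\zeta|^{-2m-N}$ and to $|r_j|^{-1}|\eta|^{2m+N}$ respectively. In the neck the differential is $(n_{ij}+y_1g_1(y_1)+y_2g_2(y_2))\,dy_1/y_1$. We obtain
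\begin{equation}\label{period}
 \log(r_i\bar r_j)=n_{ij}\log\tau_{ij}+U_{ij},
\end{equation}
up to an imaginary constant that depends on the choice of branches. Here $U_{ij}$ is holomorphic in the parameters and is $O(1+\max|n_{ij}|)$. The first term on the right is absent if $\tau_{ij}=0$.

Suppose that $n_*=\min n_{ij}\le0$. By \eqref{rows}, $\max|n_{ij}|\le C(1+|n_*|)$. For the minimising pair, the real part of the right side of \eqref{period} is then bounded below. This contradicts $r\to0$. So all $n_{ij}$ are positive, and by \eqref{rows} they are bounded, with $n_{ii}\in2m+\Z$. Since $\tau_{ii}\asymp|r_i|^{2/\mu}$, equation \eqref{period} gives $n_{ii}=2m+1$. Then \eqref{rows} forces $n_{ij}=1$ for $i\ne j$, and $o_{ia}=l_a$.

Exponentiating \eqref{period} shows that $v_{ij}$ is $\tau_{ij}$ times an analytic unit. The inverse function theorem gives the power series.

When $\tau$ is diagonal, the curve splits into the components $\psi_{x_i}=0$. Let $\bar\zeta^+_{ij}$ be the end of the ray from $x_i$ through $x_j$, and $\bar\zeta^-_{ij}$ the end of the opposite ray. Define $\zeta^\pm_{ia}$ likewise, using $p_a$. On the $i$th component, the differential with the above residues is the logarithmic derivative of
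\[
 (\zeta-\bar w_i)^{-2m-N}\prod_{j\ne i}\frac{\zeta-\zeta_{ij}^-}{\zeta-\zeta_{ij}^+}\prod_a\Big(\frac{\zeta-\zeta_{ia}^+}{\zeta-\zeta_{ia}^-}\Big)^{l_a}.
\]
Comparing its behaviour at $\zeta=\infty$ and at $\eta=\infty$ gives \eqref{toric}. As $z\to0$ we have $\zeta^-\to\bar w_i$, $\zeta_{ij}^+\to\bar w_j$ and $\zeta_{ia}^+\to\bar c_a-q_a^2/(w_i-c_a)$. Expanding at $\zeta=\infty$ gives the last statement.
\end{proof}

By \eqref{hformula}, the vector field $\mathsf Z=\sum r_i\partial_{r_i}$ satisfies $h(\mathsf Z,Y)=\bar Y\sum t_{ij}$. Each non-constant monomial in $v$ is an eigenfunction of $\mathsf Z$ and $\bar{\mathsf Z}$, with the same positive eigenvalue. So there is a unique convergent series
\begin{equation}\label{potential}
 K=K_0(w)+\sum_{\alpha\ne0}K_\alpha(w)v^\alpha,\qquad K_0=2m\sum|w_i|^2+|W|^2,\qquad \mathsf ZK=\sum t_{ij}.
\end{equation}
This is a K\"ahler potential for $h$. Indeed, the difference between $h$ and the complex Hessian of $K$ defines a closed form annihilated by $\mathsf Z$ and $\bar{\mathsf Z}$. That form is invariant under $r\mapsto cr$, and by Proposition \ref{plumb} its limit as $c\to0$ is zero.

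We recall the Legendre form of a torus-invariant K\"ahler metric \cite{HKLR,PP}. Suppose that the potential depends only on $w$ and the $|r_i|$. Put $z_i=\partial K/\partial\log|r_i|^2$ and $\cF(z,w)=\sum z_i\log|r_i|^2-K$. Let $\mathsf h_{i\bar j}=-\cF_{w_i\bar w_j}$ and $\cF_{ij}=\cF_{z_iz_j}$. Then, for suitable connection forms $\vartheta_i$,
\begin{equation}\label{legendre}
 g=\mathsf h_{i\bar j}\,dw_i\,d\bar w_j+\tfrac14\cF_{ij}\,dz_i\,dz_j+\cF^{ij}\vartheta_i\vartheta_j,
\end{equation}
\begin{equation}\label{scal}
 \scal(g)=-4\Big(\mathsf h^{i\bar j}\partial_{w_i}\partial_{\bar w_j}+\frac1{\det\mathsf h}\,\partial_{z_i}\det\mathsf h\;\cF^{ij}\partial_{z_j}\Big)\log\frac{\det\mathsf h}{\det\cF_{ij}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
For $k=1$ we have $\psi=\psi_x$ for some $x=(w,\sqrt z)$. Equation \eqref{toric} holds on all of $\cR^\circ$ by analytic continuation. By \eqref{lambda},
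\[
 z\cF_{zz}=z\,\partial_z\log|r|^2=V:=1+2m+2\sum l_aG(x,p_a).
\]
Since $\log|r|^2$ is $\Delta$-harmonic, $\partial_z\mathsf h=-\partial_w\partial_{\bar w}\log|r|^2=\partial_zV$. Both $\mathsf h$ and $V$ tend to $2m+1$ as $z\to0$, so $\mathsf h=V$. Thus \eqref{legendre} reads
\[
 g^u=q^2(Vg_{\Hyp}+V^{-1}\vartheta^2).
\]
The lifted curves $(S,\xi)$ are the twistor lines of \cite[\S2.5]{Nash}. The complex structure there is defined by intersection with a fibre over $\mathbb P^1$, as $J^u$ is here. The potential $V$ is also the same. So the two K\"ahler structures agree on a dense set, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
The metric $g_{L^2}^u+Q^*\beta$ has a local potential of the form \eqref{potential}, in which only $K_0$ is changed. The complex Hessian of $K_0$ is now $h_0=2m\,\mathrm{Id}+Q^*\beta$. This is smooth and positive definite on all of $\C^k$. The metric $g^u$ is the case $Q^*\beta=|dW|^2$.

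For $i\ne j$ put $y_{ij}=v_{ij}/(\delta_i\delta_j)$, so that $|y_{ij}|=(\delta_i\delta_j)^{2m}$. Use the coframe $dw_i$, $\delta_i\,dr_i/r_i$. A monomial in $v$ that is not annihilated by $r_i\partial_{r_i}$ is divisible by $\delta_i$. If it is not annihilated by $\bar r_j\partial_{\bar r_j}$ either, it is divisible by $\delta_i\delta_j$, also when $i=j$. Hence the coefficients of the metric are convergent power series in the $\delta_i$ and $y_{ij}$, with invertible constant term. The scalar curvature is a sum of such series, each multiplied by $1$, $\delta_i^{-1}$ or $(\delta_i\delta_j)^{-1}$.

Average the scalar curvature over the arguments of the $r_i$. The result is an absolutely convergent series in real powers of the $\delta_i$, with a discrete set of exponents, and such an expansion is unique. We shall compute its constant term $\mathsf s(w)$.

Consider a monomial $\prod\delta_i^{a_i}\prod y_{ij}^{e_{ij}}$ that survives the averaging. Each index occurs in an even number of its factors $y$. The scalar curvature is formally a Laurent series in the $v_{ij}$, so it follows that every $a_i$ is even. At most one $a_i$ is therefore negative. If a factor $y_{ij}$ occurs, then one of $\delta_i,\delta_j$ has positive total exponent. Such monomials do not contribute to $\mathsf s$. So $\mathsf s$ is the value at $z=0$ of the scalar curvature of the potential obtained by setting $v_{ij}=0$ for $i\ne j$.

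For that potential, \eqref{toric} and \eqref{lambda} give
\[
 \log|r_i|^2=\mu\log z_i+\varphi_i(w)+\sum_jA_{ij}z_j+O(z^2),
\]
where
\[
 A_{ij}=\frac2{|w_i-w_j|^2}\quad(i\ne j),\qquad A_{ii}=\sum_a\frac{2l_aq_a^2}{(|w_i-c_a|^2+q_a^2)^2}.
\]
The only non-zero entry of the complex Hessian of $\varphi_i$ is $\partial_{w_i}\partial_{\bar w_i}\varphi_i=-A_{ii}$. The potential is determined by $K_0$ and the equation $\mathsf ZK=\sum z_i$. So, modulo cubic terms in $z$, its Legendre transform is
\[
 \cF=\sum_i(\mu z_i\log z_i-\mu z_i+\varphi_iz_i)+\tfrac12\sum_{i,j}A_{ij}z_iz_j-K_0 .
\]
Cubic terms do not affect the curvature at $z=0$. We find
\begin{gather*}
 \mathsf h=h_0+\diag(A_{ii}z_i)+O(z^2),\qquad (\cF^{ij})=\diag(z_i/\mu)-(A_{ij}z_iz_j/\mu^2)+\cdots,\\
 \log\frac{\det\mathsf h}{\det\cF_{ij}}=\sum_i\log\frac{z_i}\mu+\log\det h_0+\sum_iA_{ii}z_i\Big(h_0^{i\bar i}-\frac1\mu\Big)+O(z^2).
\end{gather*}
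Substituting in \eqref{scal}, we obtain
\begin{equation}\label{const}
 \mathsf s(w)=\frac8{\mu^2}\sum_{i\ne j}\frac1{|w_i-w_j|^2}-\frac8\mu\sum_iA_{ii}\Big(h_0^{i\bar i}-\frac1\mu\Big)+\scal(h_0).
\end{equation}
This holds for generic $w$. If $k\ge2$, the first term is unbounded as $w_1\to w_2$, while the others stay bounded. So the scalar curvature is not constant. By Remark \ref{irreg} the argument applies to $g^u$ on $M^\circ_u$ for every $u$.
\end{proof}

\section{Deforming the spectral curve}\label{sec:def}
It remains to prove part (i) and to extend the structures to all of $M$ when $u$ is not regular.

Consider the monopoles whose spectral curve is smooth and crosses $Z$ transversally, at points lying on just one $Z_a$. They form an open set, which is non-empty by Proposition \ref{plumb}. Fix one of them. In a tubular neighbourhood of $S$, the curve $Z$ is a union of disjoint discs. Twist the line bundle of $\xi$ by multiples of these discs, so that $\xi$ has no zeros or poles. The same twist works for all nearby monopoles.

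Following Nash, we use $\xi$ to lift $S$ to the complement of the zero section, and we let $\hat N$ be the normal bundle of the lift. The $3$-form $d\zeta\wedge d\eta\wedge d\log\xi$ gives an isomorphism $\Omega:\wedge^2\hat N\to K_S(2,2)$. Deformation of the lifted curve gives a linear map $T_\C M\to H^0(\hat N)$.

Take $u=(1,y)$ such that our monopole lies in $M_u^\circ$. This excludes finitely many $y$. The points of the lifted curve over $\zeta=\bar y$ give $J^u$-holomorphic coordinates on $M$. By reality, those over $\eta=y$ give the conjugate coordinates. So the map
\begin{equation}\label{restr}
 T_\C M\to\hat N|_{\zeta=\bar y}\oplus\hat N|_{\eta=y}
\end{equation}
is an isomorphism, taking $T^{1,0}$ to the first summand and $T^{0,1}$ to the second.

\begin{lemma}
$H^0(\hat N(-1,-1))=0$, and $T_\C M\cong H^0(\hat N)$.
\end{lemma}
\begin{proof}
Since \eqref{restr} is onto, multiplication by $(\zeta-\bar y)(\eta-y)$ is an isomorphism $H^1(\hat N(-1,-1))\to H^1(\hat N)$. Now $\hat N^*\otimes K_S\cong\hat N(-2,-2)$. By Serre duality, the same multiplication maps $H^0(\hat N(-2,-2))$ onto $H^0(\hat N(-1,-1))$. So every section of $\hat N(-1,-1)$ vanishes over $\zeta=\bar y$ for almost all $y$, and is zero. Thus $H^0(\hat N)$ injects into the right side of \eqref{restr}, which gives the second statement.
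\end{proof}

For $n=0$ this is the vanishing theorem of \cite[\S3.3]{Nash}. Put $\cE_L=H^0(\hat N(-1,0))$ and $\cE_R=H^0(\hat N(0,-1))$. Then $T^{1,0}=(\eta-y)\cE_R$ and $T^{0,1}=(\zeta-\bar y)\cE_L$, and both have dimension $2k$. For $(\zeta_0,\eta_0)\notin S$, define a pairing of $\cE_R$ with $\cE_L$ by
\[
 B_{\zeta_0,\eta_0}(s,s')=\sum_{\zeta=\zeta_0}\Res\frac{\Omega(s,s')}{(\zeta-\zeta_0)(\eta-\eta_0)}=-\sum_{\eta=\eta_0}\Res\frac{\Omega(s,s')}{(\zeta-\zeta_0)(\eta-\eta_0)}.
\]
The second equality is the residue theorem on $S$.

Formula \eqref{hformula} says that $h(X,Y)=-\sum_{\zeta=\infty}\Res\Omega(X,\bar Y)$. Passing to the coordinates adapted to $u$ replaces $d\zeta\wedge d\eta$ by $d\zeta\wedge d\eta/((\zeta-\bar y)^2(\eta-y)^2)$. So the Hermitian form of $g^u$, as a pairing of $T^{1,0}$ with $T^{0,1}$, is
\begin{equation}\label{hB}
 \big((\eta-y)s,\,(\zeta-\bar y)s'\big)\longmapsto-B_{\bar y,y}(s,s').
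\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \eqref{hB}, $B_{\bar y,y}$ is non-degenerate. It factors through restriction to $\zeta=\bar y$. So for generic $\zeta_0$, both $\cE_L$ and $\cE_R$ restrict isomorphically to $\hat N|_{\zeta=\zeta_0}$. Let $\eta_1,\dots,\eta_k$ be the points of $S$ over $\zeta_0$. Under these isomorphisms
\[
 B_{\zeta_0,\eta_0}=\bigoplus_i(\eta_i-\eta_0)^{-1}B_i,
\]
where the $B_i$ are non-degenerate $2\times2$ blocks independent of $\eta_0$. Hence $B^{-1}$ is affine in $\eta_0$, and $\det B^{-1}$ is $\psi(\zeta_0,\eta_0)^2$ times a function of $\zeta_0$.

The second expression for $B$ gives the same statements with the variables exchanged. So $B^{-1}$ is a polynomial of bidegree $(1,1)$, and its determinant is a constant times $\psi^2$. The inverse of \eqref{hB} is
\[
 \Pi(u)=-\big((\eta-y)\otimes(\zeta-\bar y)\big)B_{\bar y,y}^{-1}\in T_\C M\otimes T_\C M,
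\]
which is a polynomial of bidegree $(2,2)$ in $(y,\bar y)$. Up to constants, its symmetric and skew parts are the inverses of the metric and of the K\"ahler form. Replacing $u$ by $cu$ multiplies $g^u$ by $|c|^{-4}$, so $\Pi$ is a homogeneous polynomial in $(u,\bar u)$.

Next consider the map $\cE_R\oplus\cE_L\to T_\C M$ given by multiplication by $\eta-\eta_0$ and by $\zeta-\zeta_0$. Modulo the image of $\cE_L$, it is multiplication by $\eta-\eta_0$ on $\hat N|_{\zeta=\zeta_0}$. By the argument just given, its determinant is also a constant times $\psi^2$. The Pfaffian of the skew part of $\Pi(u)$ is the product of these two determinants, so it is a constant times $\psi(u)^4$. This proves (i) on an open subset of $M$.

Choose nine regular values of $u$ that determine a polynomial of bidegree $(2,2)$ by interpolation, and use them to define $\Pi$ on all of $M$. Everything is real-analytic, and $M$ and $M^\circ_u$ are connected. So $\Pi(u)$ is the inverse of the Hermitian form on $M$ for regular $u$, and on $M_u^\circ$ for all $u$. The identity for the Pfaffian also holds on all of $M$.

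Since $\psi(u)>0$, the Pfaffian does not vanish for any $u$. As regular points approach a non-regular $u$, the structures $(J,g)$ therefore converge smoothly on compact sets to a non-degenerate limit. The limit is K\"ahler, and extends the structure already defined on $M_u^\circ$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Further properties and open issues}
Formula \eqref{const} explains the correction $|dW|^2$. For $k=1$, its middle term vanishes exactly when $n=0$ or $h_0=2m+1$. The $L^2$ metric has $h_0=2m$. So when there are singularities, the $L^2$ metric fails to be scalar-flat even in charge $1$.

For $g^u$ itself, \eqref{const} becomes
\[
 \mathsf s(w)=\frac8{(2m+1)^2}\bigg(\sum_{i\ne j}\frac1{|w_i-w_j|^2}-\frac{k-1}{m(2m+k)}\sum_{i,a}\frac{l_aq_a^2}{(|w_i-c_a|^2+q_a^2)^2}\bigg).
\]
The monomials of the averaged scalar curvature that contain a factor $y_{ij}$ have total degree at least $8m-2$ in the $\delta_i$. So if $m>1/4$, the average tends to $\mathsf s(w)$ as $\delta_1=\dots=\delta_k\to0$. For $m>1/4$, $k\ge2$ and $n\ge1$, the scalar curvature of $g^u$ therefore takes both signs.

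We have not determined whether the scalar curvature is positive everywhere when $n=0$ and $k\ge2$. Nor does Theorem \ref{main}(iv) exclude scalar-flat K\"ahler metrics on $(M,J^u)$ outside the family considered there.

\end{document}
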